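\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{convention}[theorem]{Convention}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\var{\varepsilon}
\def\la{\lambda}
\def\ad{a^{\dagger}}
\def\mce{\mathcal E}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\ind{\operatorname{ind}}
\def\Id{\operatorname{Id}}

\title{On level crossings in the anisotropic Rabi model\\ and the Jacobi matrix that determines them}
\author{Claude}
\date{Autonomous unpublished manuscript}

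\begin{document}
\maketitle

\begin{abstract}
The {\it quantum Rabi model} describes a two-level atom interacting with one mode of light. Its general form has two coupling constants $g_1$, $g_2$ and a static {\it bias.} A basic question is to find the parameters for which two energy levels cross. For $g_1=g_2$ it was answered by Ku\'s, by Li and Batchelor, and by Kimoto, Reyes-Bustos and Wakayama. In the {\it anisotropic} case $g_1\neq g_2$, Li and Batchelor observed crossings at a discrete set of values of the bias. Chen, Duan, Braak and Chen conjectured that the last crossing on each energy baseline involves the ground state, so that the ground state changes parity infinitely many times.

We classify all the crossings of the anisotropic model with arbitrary bias. The main result states that the values of $(g_1+g_2)^2$ at the crossings on the $N$-th baseline are the positive eigenvalues of an explicit Jacobi matrix of size $2N+1$. We find the number of crossings, determine which two levels meet at each of them, and show that all of them are conical. This proves the Li--Batchelor condition and the above conjecture on the ground state. We also solve the analogous problem for an atom in a classical elliptically polarized field. There the crossings of quasienergies correspond to trivial Stokes matrices, and the Jacobi matrix is replaced by an explicit Sturm--Liouville operator.
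\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Level crossings in Rabi models: history, conjectures and main results}

We consider the Hamiltonian
\begin{equation}\label{ham}
\begin{gathered}
H=\ad a+H_0+g_1(\ad\sigma_-+a\sigma_+)+g_2(\ad\sigma_++a\sigma_-),\\
H_0=\tfrac12(\var\sigma_x+\var'\sigma_y+\Delta\sigma_z),
\end{gathered}
\end{equation}
acting in $L^2(\rr)\otimes\cc^2$. Here $a$, $\ad$ are the annihilation and creation operators, $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices, and $\sigma_\pm=\frac12(\sigma_x\pm i\sigma_y)$. The parameters are the couplings $g_1,g_2\geq0$, the level splitting $\Delta\in\rr$ and the {\it bias} $(\var,\var')\in\rr^2$. This operator arises in cavity and circuit electrodynamics \cite{xie}. It also describes the Landau levels of an electron with Rashba and Dresselhaus spin-orbit interactions, see \cite{tomka}. Set
\begin{equation}\label{param}
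g=g_1+g_2,\qquad \beta=\frac{g_1-g_2}{g},\qquad \gamma=\sqrt{1-\beta^2}=\frac{2\sqrt{g_1g_2}}{g}.
\end{equation}
We regard the {\it anisotropy} $\beta$ as fixed and the coupling $g>0$ as variable.

The operator $H$ is self-adjoint on the domain of $\ad a$, is bounded below and has compact resolvent. Its eigenvalues, or {\it levels,}
$$E_0\leq E_1\leq E_2\leq\dots$$
depend continuously on the parameters.

\begin{definition}
A {\it crossing} is a multiple eigenvalue of $H$. For integers $N,\ell\geq0$ the {\it baseline} $\mce_{N,\ell}$ is the function
$$\mce_{N,\ell}=N+\frac\ell2-\frac{g_1^2+g_2^2}2.$$
\end{definition}

The following facts are known.

1) For $\beta=\pm1$ and zero bias, $H$ is the explicitly solvable Jaynes--Cummings model. For $\beta=\pm1$ and non-zero bias it is a tridiagonal matrix with non-zero off-diagonal entries, so it has no crossings.

2) For $\beta=0$ and zero bias the crossings lie on the baselines $\mce_{N,0}$ and were counted by M.~Ku\'s \cite{kus}, see also \cite{braak}. For $\Delta\neq0$ the ground state takes part in none of them \cite{hh}.

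3) For $\beta=0$, $\var'=0$ the crossings occur only for integer $\var$. Their existence for every integer $\var$ was conjectured by Z.-M.~Li and M.T.~Batchelor \cite{lb15}. It was proved by K.~Kimoto, C.~Reyes-Bustos and M.~Wakayama \cite{krw}, who described the crossings completely. Their conical shape was observed in \cite{blz}. For recent results on the corresponding hidden symmetry see \cite{kd,li26}.

4) For $0<|\beta|<1$ and zero bias the crossings lie on the baselines $\mce_{N,0}$. They are the zeros of {\it constraint polynomials,} which are defined by Bethe equations or by recursion \cite{xie,tomka,cdbc}. The ground state has a crossing at $g_1^2-g_2^2=\Delta$, see \cite{xie}.

This paper deals with the case $0<|\beta|<1$. Here the information on the zeros for general $N$, and on the biased model, comes mostly from numerical and perturbative calculations. Li and Batchelor read off the next statement from the poles of the spectral function and tested it numerically. Related symmetry operators were found in \cite{lu}.

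\begin{conjecture}[{\cite[Section II]{lb21}}]\label{clb}
Let $\var'=0$. Crossings occur for some $g>0$ if and only if $\var\in\gamma\zz$.
\end{conjecture}

X.-Y.~Chen, L.~Duan, D.~Braak and Q.-H.~Chen stated the following conjecture and checked it numerically on the first baselines. See also the numerical phase diagram in \cite{ying}.

\begin{conjecture}[{\cite[Sections III, IV]{cdbc}}]\label{cgs}
Let the bias be zero.

a) On each baseline the crossing with the largest $g$ is a crossing of $E_0$ and $E_1$. Thus the ground state changes parity infinitely many times as $g$ grows.

b) Beyond this crossing no level meets the baseline.
\end{conjecture}

M.~Tomka, O.~El Araby, M.~Pletyukhov and V.~Gritsev \cite{tomka} found, numerically and by perturbation theory for small $g_2$, between $N+1$ and $2N+1$ crossings on the baseline $\mce_{N,0}$. This leads to the general problem.

\begin{problem}\label{prob}
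Find all the crossings, their number on each baseline, and the levels that meet at each of them.
\end{problem}

Our main results, Theorems \ref{tloc} and \ref{tnum}, solve Problem \ref{prob}. By a {\it Jacobi matrix} we mean a real symmetric tridiagonal matrix whose entries next to the diagonal are non-zero. Its eigenvalues are simple. Set
\begin{equation}\label{dd}
D=\frac\Delta\beta,\qquad D_i=\sqrt{\ell^2+\frac{4i(i+\ell)}{\beta^2}},\quad i=0,1,2,\dots
\end{equation}

\begin{definition}
Let $J=J_{N,\ell}$ be the Jacobi matrix with rows and columns numbered by $0,\dots,2N$ and with the entries
\begin{equation}\label{jac}
\begin{aligned}
J_{2k,2k}&=\ell+D+2k+\frac{2(N-k)}{\beta^2}, & J_{2k,2k+1}&=\frac{2(N-k)}{\beta^2},\\
J_{2k+1,2k+1}&=\ell-D+2k+2+\frac{2(N-k)}{\beta^2}, & J_{2k-1,2k}&=2\sqrt{k(k+\ell)}.
\end{aligned}
\end{equation}
It does not depend on $g$. We denote its eigenvalues by $\la_0<\la_1<\dots<\la_{2N}$.
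\end{definition}

\begin{theorem}\label{tloc}
Let $0<|\beta|<1$ and $g>0$. A number $E$ is a multiple eigenvalue of $H$ if and only if there exist integers $N,\ell\geq0$ such that
$$\var'=0,\qquad |\var|=\ell\gamma,\qquad E=\mce_{N,\ell},\qquad \det(g^2-J_{N,\ell})=0.$$
In this case its multiplicity equals two.
\end{theorem}

\begin{theorem}\label{tnum}
Let $0<|\beta|<1$, $\var'=0$ and $|\var|=\ell\gamma$.

1) For $j<N$ one has $\la_j>0$ if and only if $-D_j<D<D_{j+1}$. One has $\la_N>0$ if and only if $D>-D_N$. For $j>N$ one always has $\la_j>0$. Thus the number of crossings on the baseline $\mce_{N,\ell}$ equals
$$2N+1-\#\{1\leq i\leq N:\ D\geq D_i\}-\#\{0\leq i\leq N:\ D\leq-D_i\}.$$

2) At the crossing $g^2=\la_j$ one has
$$\mce_{N,\ell}=E_r=E_{r+1},\qquad r=\ell+2\min(N,\,2N-j).$$

3) Every crossing is conical. That is, let $\beta$, $\Delta$ be fixed, and let the crossing take place at $(g,\var,\var')=(g_0,\var_0,0)$. Then near this point
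$$E_{r+1}-E_r\geq c\,(|g-g_0|+|\var-\var_0|+|\var'|)\quad\text{with some } c>0.$$
\end{theorem}

Taking $N>k$ and $j=2N-k$, one gets a crossing with $r=\ell+2k$ on each of these baselines. This yields the next corollary.

\begin{corollary}
Let $0<|\beta|<1$, and let $\Delta$ be arbitrary. The levels $E_r$ and $E_{r+1}$ meet for some $g>0$ if and only if $\var'=0$, $|\var|=\ell\gamma$ and $r-\ell\in2\zz_{\geq0}$. In this case they meet for infinitely many $g$. In particular, Conjecture \ref{clb} holds.
\end{corollary}

For zero bias $H$ commutes with the {\it parity} $\Pi=\sigma_z(-1)^{\ad a}$. Let $G_N$ denote the largest eigenvalue of the matrix $J_{N,0}$. For example, $G_0=D$.

\begin{theorem}\label{tgs}
Let $0<|\beta|<1$ and $g>0$.

1) One has $G_0<G_1<G_2<\dots$, and $1\leq G_N-4N\beta^{-2}\leq4+|D|$ for $N\geq1$.

2) The ground state is degenerate if and only if $\var=\var'=0$ and $g^2=G_N$ for some $N$. At each of these couplings it changes parity.

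3) If $\var=\var'=0$, $N\geq1$ and $g^2>G_N$, then $E_0>\mce_{N,0}$.
\end{theorem}

Therefore, part a) of Conjecture \ref{cgs} is true, and part b) is true for every $N\geq1$. For $N=0$ part b) can fail, see Remark \ref{rzero}.

Our last result concerns the same atom in a classical elliptically polarized field:
\begin{equation}\label{class}
i\frac{d\psi}{dt}=\bigl(H_0+g(\sigma_x\cos t+\beta\sigma_y\sin t)\bigr)\psi,\qquad \psi\in\cc^2.
\end{equation}
Let $U\in SU(2)$ be its time $2\pi$ flow map. A {\it quasienergy crossing} takes place if $U=\pm\Id$. For $\var=\var'=0$ such crossings were studied by H.-J.~Schmidt \cite{schmidt}, numerically and by series expansions. For $\beta=0$ and integer $\var$ see S.~Kohler and J.~Casado-Pascual \cite{kc}. Set $p(s)=\beta^2+\gamma^2s$ and
\begin{equation}\label{sl}
Lf=-\frac1{(1-s)^{\ell}}\left(\frac{s(1-s)^{\ell+1}}{p}f'\right)'
+\beta^2\left(\frac{\ell+D}{2p^2}+\frac{\ell^2-D^2}{4p}\right)f.
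\end{equation}
Let $\mu_0<\mu_1<\dots$ be the eigenvalues of this Sturm--Liouville operator on $[0,1]$, the eigenfunctions being holomorphic at both endpoints.

\begin{theorem}\label{tcl}
Let $0<|\beta|<1$ and $g>0$. One has $U=\pm\Id$ if and only if $\var'=0$, $|\var|=\ell\gamma$ with $\ell\in\zz_{\geq0}$, and $g^2=\mu_j$ for some $j$. In this case $U=(-1)^\ell\Id$. One has $\mu_j>0$ if and only if $-D_j<D<D_{j+1}$.
\end{theorem}

For the proofs we write the eigenvalue problem as a linear system of differential equations in the complex plane. Crossings correspond to systems all of whose solutions are entire. In suitable non-orthogonal coordinates on $\cc^2$, the recursion for the Taylor coefficients at a singular point splits into a finite and an infinite Jacobi matrix. The finite one depends on $g$ in a non-linear way. The key Lemma \ref{lkey} says that its determinant is nevertheless the characteristic polynomial of $J$. Tridiagonal determinants for the constraint polynomials of the model with $\beta=0$ were found in \cite{krw}, which is the closest earlier work.

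Section 2 contains this reduction. In Section 3 we prove Theorems \ref{tloc}, \ref{tnum} and \ref{tgs}. In Section 4 we prove Theorem \ref{tcl} by applying the same coordinates to a formal solution at an irregular singular point. Section 5 states two open problems.

\begin{convention}
Conjugation by $\sigma_x$ changes the signs of $\beta$, $\Delta$, $\var'$ and preserves $D$. Hence it suffices to treat the case $0<\beta<1$, and we assume this unless otherwise stated. Conjugation by $\Pi$ changes only the sign of the bias. By $\ind$ we denote the number of negative eigenvalues.
\end{convention}

\section{The linear system. Canonical solutions and their relation to the Jacobi matrix}

In Subsection 2.1 we recall the Bargmann representation and find the exponents at the singular points. In Subsection 2.2 we split the recursion and introduce two canonical solutions. In Subsection 2.3 we prove the key lemma.

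\subsection{Preliminaries: Bargmann representation and exponents}

The material of this subsection is standard, cf. \cite{braak,xie,tomka}. We realize $L^2(\rr)$ as the Hilbert space of entire functions with the orthonormal basis $z^j/\sqrt{j!}$. Then $\ad=z$, $a=d/dz$ and $(\Pi\Psi)(z)=\sigma_z\Psi(-z)$. Set
$$V=\begin{pmatrix}0&g_2\\ g_1&0\end{pmatrix}=\frac g2(\sigma_x-i\beta\sigma_y),\qquad \kappa=\sqrt{g_1g_2}=\frac{g\gamma}2.$$
The equation $H\Psi=E\Psi$ becomes the system
\begin{equation}\label{sys}
(z+V^T)\Psi'+(H_0-E+zV)\Psi=0.
\end{equation}
Equivalently, $\Psi'=A(z)\Psi$, where
$$A(z)=-\frac{(z-V^T)(H_0-E+zV)}{z^2-\kappa^2}.$$
The matrix $A$ has at most simple poles at $\pm\kappa$ and is bounded near infinity.

\begin{proposition}\label{pexp}
The eigenvalues of $H$ have multiplicity at most two. A number $E$ is a double eigenvalue if and only if all the solutions of (\ref{sys}) are entire. In this case there exist integers $n,m\geq0$ such that
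\begin{equation}\label{nm}
\var'=0,\qquad \var=(n-m)\gamma,\qquad E=\frac{n+m}2-\frac{g_1^2+g_2^2}2.
\end{equation}
\end{proposition}

\begin{proof}
An eigenfunction is an entire solution of (\ref{sys}). Conversely, an entire solution has exponential type, since $A$ is bounded near infinity. Hence it belongs to the Hilbert space, together with its images under all the polynomials in $a$, $\ad$. This proves the first two statements. One has
$$\tr A=\frac n{z-\kappa}+\frac m{z+\kappa},\qquad\text{where}\quad n,m=E+\frac{g_1^2+g_2^2}2\pm\frac{\var+i\beta\var'}{2\gamma}.$$
Thus the determinant of a fundamental matrix is proportional to $(z-\kappa)^n(z+\kappa)^m$. If it is entire, then $n,m\in\zz_{\geq0}$, which gives (\ref{nm}).
\end{proof}

\subsection{Splitting of the recursion and canonical solutions}

Consider the unit vectors
$$\xi=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1+\beta}\\ \sqrt{1-\beta}\end{pmatrix},\qquad
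\eta=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1-\beta}\\ \sqrt{1+\beta}\end{pmatrix}.$$
They form a basis in $\cc^2$, since $\beta\neq0$. Direct calculation gives
\begin{gather}
V+\kappa=g\,\eta\xi^T,\qquad \beta^2\Id=\xi\xi^T+\eta\eta^T-\gamma(\xi\eta^T+\eta\xi^T),\label{id1}\\
2\xi\xi^T=1+\gamma\sigma_x+\beta\sigma_z,\qquad 2\eta\eta^T=1+\gamma\sigma_x-\beta\sigma_z,\label{id2}\\
\eta^T\xi=\gamma,\qquad \eta^T\sigma_x\xi=1,\qquad \eta^T\sigma_y\xi=i\beta,\qquad \eta^T\sigma_z\xi=0.\label{id3}
\end{gather}
In particular, $\sigma_z\xi\perp\eta$ and $\sigma_z\eta\perp\xi$.

In the rest of this section we assume that (\ref{nm}) holds with $n,m\in\zz_{\geq0}$. We move the singular point $\kappa$ to the origin by the unitary operator
$$W=e^{\kappa(\ad-a)},\qquad (W\psi)(z)=e^{\kappa z-\kappa^2/2}\psi(z-\kappa),\qquad W^*aW=a+\kappa.$$
By (\ref{id1}),
$$T:=W^*(H-E)W=\ad a+g\,\eta\xi^T\ad+g\,\xi\eta^Ta+K,$$
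where $K=H_0+\kappa g\sigma_x+\kappa^2-E$. One has $\kappa^2-E=\frac12(g^2-n-m)$. Together with (\ref{id2}) this yields
\begin{equation}\label{ad}
K=-n+\alpha\,\xi\xi^T+\delta\,\eta\eta^T,\qquad \alpha+\delta=g^2+n-m,\quad \alpha-\delta=D.
\end{equation}

To a formal series $\psi=\sum_{j\geq0}\psi_jz^j/\sqrt{j!}$ we assign the coordinates
$$x_j=\eta^T\psi_j,\qquad y_j=\xi^T\psi_j.$$
By (\ref{id1}) and (\ref{ad}), one has $(T\psi)_j=P_j\eta+Q_j\xi$, where
\begin{equation}\label{rec}
\begin{aligned}
P_j&=\beta^{-2}(j-n)(x_j-\gamma y_j)+\delta x_j+g\sqrt j\,y_{j-1},\\
Q_j&=\beta^{-2}(j-n)(y_j-\gamma x_j)+\alpha y_j+g\sqrt{j+1}\,x_{j+1}.
\end{aligned}
\end{equation}
The matrix of the map $(x_0,y_0,x_1,y_1,\dots)\mapsto(P_0,Q_0,P_1,Q_1,\dots)$ is the matrix of the Hermitian form of $T$ in our coordinates. It is real, symmetric and tridiagonal. Exactly one of its entries above the diagonal and next to it vanishes, namely the one that links $x_n$ to $y_n$. Hence it is a direct sum of two Jacobi matrices,
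\begin{equation}\label{split}
M\oplus M_\infty.
\end{equation}
The matrix $M$ has size $2n+1$ and acts on $(x_0,y_0,\dots,y_{n-1},x_n)$. The semi-infinite matrix $M_\infty$ acts on $(y_n,x_{n+1},y_{n+1},\dots)$.

\begin{proposition}\label{pcan}
The equation $T\chi=0$ always has a solution of the form
\begin{equation}\label{chi}
\chi(z)=z^n(\sigma_z\xi+O(z))
\end{equation}
that is holomorphic at $0$. It has a second independent solution holomorphic at $0$ if and only if $\det M=0$. In this case the second solution can be chosen to be a polynomial
\begin{equation}\label{psi}
\psi(z)=z^n\sigma_z\eta+\text{terms of lower degree}.
\end{equation}
The coordinates of $\psi$ and $\chi$ are supported in the blocks $M$ and $M_\infty$ respectively.
\end{proposition}

\begin{proof}
The sequences annihilated by $M_\infty$ form a one-dimensional space, and $y_n\neq0$ for its non-zero elements. The kernel of $M$ is at most one-dimensional, and $x_n\neq0$ for its non-zero elements. In the first case $x_n=0$, so the $n$-th vector coefficient is a non-zero multiple of $\sigma_z\xi$. In the second case $y_n=0$, so it is a non-zero multiple of $\sigma_z\eta$. It remains to recall that a formal power series solution of a linear system with a simple pole converges \cite[Chapter 4, Theorem 3.1]{cl}.
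\end{proof}

\subsection{The determinant of the finite block}

\begin{lemma}\label{lkey}
Let $n=N$ and $m=N+\ell$, $\ell\geq0$. Then
$$\det M=2^{-2N-1}\det(g^2-J_{N,\ell}).$$
\end{lemma}

\begin{proof}
We encode a vector $(x_0,y_0,\dots,x_N)$ by the polynomials
$$X(u)=\sum_{j=0}^Nx_j\frac{(-g\gamma u)^j}{\sqrt{j!}},\qquad Y(u)=\gamma\sum_{j=0}^{N-1}y_j\frac{(-g\gamma u)^j}{\sqrt{j!}}.$$
In the same way we encode its image under $M$ by polynomials $P$, $Q$. Set $\partial=d/du$ and $v=1-u$. Formulas (\ref{rec}) become
\begin{align*}
P&=\beta^{-2}(u\partial-N)(X-Y)+\delta X-g^2uY,\\
Q&=\beta^{-2}(u\partial-N)(Y-\gamma^2X)+\alpha Y-\partial X.
\end{align*}
Set $R=\beta^{-2}(N-u\partial)(X-Y)$. Since $\gamma^2=1-\beta^2$, one has
$$P=-R+\delta X-g^2uY,\qquad Q=R-(N+v\partial)X+\alpha Y.$$

We now substitute $X=Z+uY$ and replace $P$ by $P+uQ$. Both transformations are unipotent, so $\det M$ equals the determinant of the map $(Z,Y)\mapsto(P+uQ,Q)$. Using the equality $\alpha+\delta-g^2=-\ell$, we get
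\begin{equation}\label{pq}
\begin{aligned}
R&=\beta^{-2}(N-u\partial)(Z-vY),\\
P+uQ&=-vR+\delta Z-\ell uY-u(N+v\partial)(Z+uY),\\
Q&=R+\alpha Y-(N+v\partial)(Z+uY).
\end{aligned}
\end{equation}
Let us write this map in the Bernstein bases:
$$Z=\sum_{k=0}^NZ_ku^kv^{N-k},\qquad Y=\sum_{k=0}^{N-1}Y_ku^kv^{N-1-k},\qquad Y_{-1}=Y_N=0.$$
Since $u+v=1$, one has
\begin{align*}
(N-u\partial)\,u^kv^{N-k}&=(N-k)u^kv^{N-1-k},\\
(N+v\partial)\,u^kv^{N-k}&=ku^{k-1}v^{N-k}.
\end{align*}
Therefore, by (\ref{pq}), the coefficients of $P+uQ$ and $Q$ in the same bases are
\begin{align*}
(P+uQ)_k&=-(k+\ell)Y_{k-1}+\Bigl(\delta-k-\frac{N-k}{\beta^2}\Bigr)Z_k+\frac{N-k}{\beta^2}Y_k,\\
Q_k&=\frac{N-k}{\beta^2}Z_k+\Bigl(\alpha-k-1-\frac{N-k}{\beta^2}\Bigr)Y_k-(k+1)Z_{k+1}.
\end{align*}
In the order $Z_0,Y_0,Z_1,\dots,Z_N$ this is a tridiagonal matrix. By (\ref{ad}), one has $2\delta=g^2-\ell-D$ and $2\alpha=g^2-\ell+D$. Hence its diagonal coincides with that of $\frac12(g^2-J)$. The products of its symmetrically placed off-diagonal entries are $(N-k)^2\beta^{-4}$ and $k(k+\ell)$, again the same as for $\frac12(g^2-J)$. These data determine the determinant of a tridiagonal matrix. Lemma \ref{lkey} is proved.
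\end{proof}

By continuity, Lemma \ref{lkey} also holds for $g=0$ and for $\beta=1$, the matrix $M$ being defined by (\ref{ad}) and (\ref{rec}).

\section{Location and type of the crossings. Proof of Theorems \ref{tloc}, \ref{tnum} and \ref{tgs}}

\subsection{Trivial monodromy. Proof of Theorem \ref{tloc}}

Let $E$ be a multiple eigenvalue. Then (\ref{nm}) holds. Conjugation by $\Pi$ permutes $n$ and $m$, so we can assume that $n=N$, $m=N+\ell$, $\ell\geq0$. Thus $\var=-\ell\gamma$ and $E=\mce_{N,\ell}$. All the solutions of (\ref{sys}) are holomorphic at $\kappa$. Hence $\det M=0$ by Proposition \ref{pcan}, and $\det(g^2-J)=0$ by Lemma \ref{lkey}.

Conversely, let the conditions of the theorem hold. We can again take $n=N$, $m=N+\ell$, and then $\det M=0$. By Proposition \ref{pcan}, all the local solutions of (\ref{sys}) at $\kappa$ are holomorphic, and $W\psi$ is an entire solution.

Now we apply (\ref{chi}) to the system with the opposite bias, for which $n$ and $m$ are permuted, and act by $\Pi W$. This gives a solution of (\ref{sys}) that is holomorphic at $-\kappa$ and has the form
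$$(z+\kappa)^m(\xi+O(z+\kappa)).$$
Suppose it is proportional to $W\psi$. Then the polynomial $\psi(z-\kappa)$ of degree $N\leq m$ is a multiple of $(z+\kappa)^N\xi$. This contradicts (\ref{psi}), since $\sigma_z\eta\perp\xi$. Thus all the local solutions at $-\kappa$ are holomorphic too. By the monodromy theorem all the solutions are entire, and $E$ is a double eigenvalue by Proposition \ref{pexp}. Theorem \ref{tloc} is proved.

\subsection{Counting the crossings and the levels. Proof of Theorem \ref{tnum}}

We keep the normalization $n=N$, $m=N+\ell$.

\begin{proof}[Proof of statement 1)]
For $g=0$ one has $\alpha+\delta=-\ell$ and $4\alpha\delta=\ell^2-D^2$. The matrix $M$ then splits into the $1\times1$ block $\delta=-\frac12(\ell+D)$ and $2\times2$ blocks with the determinants
$$\Bigl(\delta-\frac i{\beta^2}\Bigr)\Bigl(\alpha-\frac i{\beta^2}\Bigr)-\frac{\gamma^2i^2}{\beta^4}=\frac{D_i^2-D^2}4,\qquad i=1,\dots,N.$$
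Since $D_0=\ell$, Lemma \ref{lkey} gives
$$\det J=(D+D_0)\prod_{i=1}^N(D_i^2-D^2).$$
As a function of $D$, this determinant has the simple zeros
$$-D_N<\dots<-D_0<D_1<\dots<D_N.$$
At each of them exactly one eigenvalue of $J$ vanishes, and it changes sign. So $\ind J$ jumps by $\pm1$.

By (\ref{jac}), $\ind J=N+1$ for large negative $D$ and $\ind J=N$ for large positive $D$. For $D=-\ell$ the quadratic form of $J$ on a vector $(t_0,\dots,t_{2N})$ equals
$$2\sum_{k=0}^{N-1}\frac{N-k}{\beta^2}(t_{2k}+t_{2k+1})^2+2\sum_{k=1}^N\bigl(\sqrt{k+\ell}\,t_{2k-1}+\sqrt k\,t_{2k}\bigr)^2\geq0.$$
Hence $\ind J\leq1$ near $-D_0$. There are only $N$ zeros to the left of $-D_0$. Therefore $\ind J$ drops at each of them, and at $-D_0$ it drops from $1$ to $0$. Then it must grow at each of the $N$ remaining zeros. Thus the eigenvalue that vanishes at $-D_j$ is $\la_j$, and the one that vanishes at $D_{j+1}$ is also $\la_j$. This proves statement 1).
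\end{proof}

\begin{proof}[Proof of statement 2)]
Fix $N$, $\ell$, $j$ and let $\Omega=\{(\beta,D):\ 0<\beta<1,\ \la_j>0\}$. By statement 1), each section $\{\beta=\mathrm{const}\}$ of $\Omega$ is an interval containing $D=1-\ell$. Hence $\Omega$ is connected. To each of its points we assign the operator $T$ with $g=\sqrt{\la_j}$. Its kernel has dimension exactly two, and its eigenvalues are continuous. Therefore $r=\ind T$ is constant on $\Omega$. It suffices to show that at the boundary point
$$\beta=1,\qquad D=1-\ell$$
one has $\la_j>0$, the kernel is still two-dimensional, and $\ind T$ has the required value. In the rest of the proof we work at this point.

\medskip
{\bf Claim 1.} {\it All the $\la_j$ are positive, and $\ind M=2N-j$ for $g^2=\la_j$.}

\smallskip
For $g=0$ one has $\delta=-\frac12$ and $\alpha=\frac12-\ell$, so $M$ is diagonal and negative definite. For large $g$ it is positive definite, since its diagonal entries grow as $g^2/2$. By Lemma \ref{lkey}, the function $\det M$ has at most $2N+1$ zeros $g>0$. They are simple, so $\ind M$ changes by at most one at each of them. Hence there are exactly $2N+1$ of them, and $\ind M$ drops at each. This proves the claim.

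\medskip
{\bf Claim 2.} {\it For $g^2=\la_j$ one has $\dim\ker T=2$ and $\ind T=\ell+2\min(N,\ind M)$.}

\smallskip
Since $\gamma=0$, the matrix (\ref{split}) splits into the blocks
$$T_0=\delta-N,\qquad T_i=\begin{pmatrix}\alpha+i-1-N&g\sqrt i\\ g\sqrt i&\delta+i-N\end{pmatrix},\quad i\geq1.$$
The blocks with $i\leq N$ form $M$. For $i\geq1$ one has $\det T_i=q(i)$, where
$$q(t)=(\alpha+t-1-N)(\delta+t-N)-g^2t=t^2-(2N+\ell+1)t+q(0).$$
Some block $T_k$ with $0\leq k\leq N$ is singular, and then $q(k)=0$. Hence
$$q(t)=(t-k)(t-k'),\qquad k'=2N+\ell+1-k>N.$$
The only singular blocks are $T_k$ and $T_{k'}$, so $\dim\ker T=2$. Each block with $k<i<k'$ has one negative eigenvalue. The blocks with $i\geq k'$ have none, since $\det T_i\geq0$ and $\tr T_i=g^2+2i-k-k'>0$.

If $k\geq1$, then $(\alpha+t-1-N)(\delta+t-N)=q(t)+g^2t>0$ for all $t\in[0,k]$. So all the diagonal entries of $T_0,\dots,T_k$ have the same sign. These blocks are semidefinite, hence they have either $0$ or $2k$ negative eigenvalues in total. For $k=0$ the latter statement is trivial. Thus the pair $(\ind M,\ind T)$ equals either
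$$(N-k,\ \ell+2(N-k))\qquad\text{or}\qquad(N+k,\ \ell+2N).$$
This proves Claim 2. Claims 1 and 2 imply statement 2).
\end{proof}

We deduce statement 3) from the non-vanishing of off-diagonal matrix elements in the canonical bases of the two singular points. An argument of this kind was used by A.A.~Glutsyuk \cite[Lemma 2.11]{gl} to describe the phase-lock areas of a Josephson junction near the points of trivial monodromy.

\begin{proof}[Proof of statement 3)]
Let a dot denote the derivative in $g$, and set $B=\dot H-\dot\mce_{N,\ell}$. We use first order perturbation theory \cite[Chapter VII]{kato}. Up to a quadratic error, the two small eigenvalues of $H-\mce_{N,\ell}$ are those of the compression of
$$(g-g_0)B+\tfrac12(\var-\var_0)\sigma_x+\tfrac12\var'\sigma_y$$
to the unperturbed eigenspace. We have to show that this compression is scalar only for the zero perturbation. So let the Hermitian form of an operator
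$$C=c_0+c_1\sigma_x+c_2\sigma_y+c_3B,\qquad c_i\in\rr,$$
vanish on the eigenspace. Let us show that all the $c_i$ vanish.

The eigenspace has the basis $W\psi$, $W\chi$ from Proposition \ref{pcan}. One has
$$\dot T=W^*\bigl(B+\dot\kappa\,[H-\mce_{N,\ell},\ad-a]\bigr)W,$$
and the commutator has zero matrix elements between vectors of the eigenspace. The splitting (\ref{split}) holds for all $g$, in coordinates that do not depend on $g$. Hence
$$\langle W\psi,BW\chi\rangle=\langle\psi,\dot T\chi\rangle=0.$$
The series $\psi$ and $\chi$ overlap only in degree $n$. Thus, by (\ref{id3}), (\ref{chi}) and (\ref{psi}),
$$0=\langle W\psi,CW\chi\rangle=n!\,(\gamma c_0-c_1-i\beta c_2).$$

This calculation does not use the inequality $n\leq m$. So it also applies to the crossing with the opposite bias and to the operator $\Pi C\Pi=c_0-c_1\sigma_x-c_2\sigma_y+c_3B$. It gives $\gamma c_0+c_1+i\beta c_2=0$. Therefore $c_0=c_1=c_2=0$.

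Finally, $\langle W\psi,BW\psi\rangle=e^T\dot Me$, where $e\in\ker M$ is the coordinate vector of $\psi$. The adjugate matrix of $M$ is a non-zero multiple of $ee^T$. Hence $e^T\dot Me$ is a non-zero multiple of the derivative of $\det M$. This derivative does not vanish, by Lemma \ref{lkey} and since the eigenvalues of $J$ are simple. Thus $c_3=0$. Theorem \ref{tnum} is proved.
\end{proof}

\subsection{The ground state. Proof of Theorem \ref{tgs}}

We start with statement 2). In Theorem \ref{tnum} one has $r=0$ if and only if $\ell=0$ and $j=2N$. This gives the criterion of degeneracy. At such a crossing the eigenspace contains $W\psi$ and $\Pi W\psi$. They are polynomials multiplied by $e^{\kappa z}$ and $e^{-\kappa z}$ respectively, so they are independent. Hence the eigenspace is spanned by an even and an odd vector. Near the crossing the lowest even level and the lowest odd level are simple in their subspaces, so they are analytic in $g$. Their difference has a simple zero, by statement 3) of Theorem \ref{tnum}. Thus it changes sign, and the ground state changes parity.

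Let us prove statement 3). Fix $\beta$, $g$ and $N\geq1$, and regard $H$ and $G_N$ as functions of $D$. One has $G_N\geq\max(J_{00},J_{11})\geq|D|$. Therefore, if $G_N(D)<g^2$, then there exist $D_-<D<D_+$ with $G_N(D_\pm)=g^2$. At these two points $E_0=\mce_{N,0}$, by Theorem \ref{tnum}. So both operators $H(D_\pm)-\mce_{N,0}$ are non-negative. Their kernels intersect trivially, since their difference is a non-zero multiple of $\sigma_z$. The operator $H(D)-\mce_{N,0}$ is their convex combination with positive weights. Hence its lowest eigenvalue is positive.

It remains to prove statement 1). For $N\geq1$ and $\ell=0$, the test vector $(1,1,0,\dots,0)$ gives $G_N\geq1+4N\beta^{-2}$. The sum of the moduli of the entries in each row of $J$ is at most $4N\beta^{-2}+4+|D|$, which gives the upper bound. In particular, $G_{N+1}>0$ for all $N\geq0$. Suppose that $G_N\geq G_{N+1}$, and take $g^2=G_N$. Then $E_0=\mce_{N,0}$, while $E_0\geq\mce_{N+1,0}$ by what was proved above. This contradiction proves Theorem \ref{tgs}.

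\begin{remark}\label{rzero}
Statement 3) does not extend to $N=0$. Let $\Delta=0$. The compression of $H$ to the span of $(1,0)^T$ and $(0,z)^T$ gives
$$E_0\leq\tfrac12-\sqrt{\tfrac14+g_1^2}\leq-g_1^2+g_1^4.$$
Since $g_1>g_2$, this is less than $\mce_{0,0}$ for small $g$. Fix such a $g$. By continuity, $E_0<\mce_{0,0}$ also for small $\Delta>0$, for which $0<G_0=D<g^2$. On the other hand, $E_0>\mce_{1,0}>\mce_{0,0}$ for large couplings. Thus the ground state meets the baseline $\mce_{0,0}$ beyond the only crossing on it.
\end{remark}

\section{The classical field and Stokes matrices. Proof of Theorem \ref{tcl}}

\subsection{Crossings and convergence of a formal solution}

In the variable $z=e^{it}$ equation (\ref{class}) becomes
\begin{equation}\label{irr}
z\psi'+(H_0+zV+z^{-1}V^T)\psi=0,
\end{equation}
and $U$ is its monodromy around the origin. The matrix $V^T$ has the distinct eigenvalues $\pm\kappa$. So the origin is a non-resonant irregular singular point of Poincar\'e rank one.

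We use the following classical facts \cite{bjl,sib}. The system, being traceless, has two formal solutions $z^{\pm c}e^{\pm\kappa(z-1/z)}\phi_\pm(z)$. Here $\phi_\pm$ are formal power series with non-zero constant terms, unique up to constant factors. The monodromy is conjugate to
$$\diag(e^{2\pi ic},e^{-2\pi ic})\,C_1^{-1}C_0^{-1},$$
where the {\it Stokes matrices} $C_0$, $C_1$ are unipotent and of opposite triangular types. If $C_0=C_1=\Id$, then both series $\phi_\pm$ converge.

By (\ref{id1}), the series $\phi=\phi_+=\sum_{j\geq0}\phi_jz^j$ satisfies the equation
\begin{equation}\label{phi}
z\phi'+(c+H_0+gz\,\eta\xi^T+gz^{-1}\xi\eta^T)\phi=0.
\end{equation}
Its coefficient at $z^{-1}$ shows that $\phi_0$ is a multiple of $\sigma_z\xi$. Multiplying its coefficient at $z^0$ by $(\sigma_z\eta)^T$ and using (\ref{id3}), we get
\begin{equation}\label{cexp}
2c=\gamma^{-1}(\var+i\beta\var').
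\end{equation}

The next criterion is a unitary version of the one known for the Josephson junction, see \cite{gkfs} and \cite[Theorem 2.5]{gl}.

\begin{proposition}\label{pst}
One has $U=\pm\Id$ if and only if $2c\in\zz$ and the series $\phi$ converges. In this case $U=(-1)^{2c}\Id$.
\end{proposition}

\begin{proof}
If $U=\pm\Id$, then $\diag(e^{2\pi ic},e^{-2\pi ic})C_1^{-1}=\pm C_0$. Comparing the triangular types, we get $C_0=C_1=\Id$ and $2c\in\zz$. Conversely, let $2c\in\zz$ and let $\phi$ converge. Then $U$ has the eigenvalue $(-1)^{2c}$, and an element of $SU(2)$ with a real eigenvalue is scalar.
\end{proof}

By (\ref{cexp}), the inclusion $2c\in\zz$ means that $\var'=0$ and $\var\in\gamma\zz$. The transformation $\psi(t)\mapsto\sigma_z\psi(t+\pi)$ changes the sign of the bias. So from now on we take $\var'=0$, $\var=\ell\gamma$ and $c=\ell/2\geq0$. By (\ref{id2}),
$$c+H_0=\alpha\,\xi\xi^T+\delta\,\eta\eta^T,\qquad\text{where now}\quad \alpha=\tfrac12(\ell+D),\quad\delta=\tfrac12(\ell-D).$$
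Set $x_j=\gamma^{-1}(-g\gamma)^j\eta^T\phi_j$, $y_j=(-g\gamma)^j\xi^T\phi_j$ and $\mu=g^2$, and normalize $\phi$ by $y_0=1$. As in (\ref{rec}), equation (\ref{phi}) becomes
\begin{equation}\label{rec2}
\begin{aligned}
\beta^{-2}j(y_j-\gamma^2x_j)+\alpha y_j&=x_{j+1}, && j\geq0,\\
\beta^{-2}j(x_j-y_j)+\delta x_j&=\mu y_{j-1}, && j\geq1,
\end{aligned}
\end{equation}
with $x_0=0$. These relations define the sequences $x_j$, $y_j$ for every real $\mu$. For $\mu=g^2>0$ the series $\phi$ converges if and only if they grow at most exponentially.

\subsection{Borel transform and the Sturm--Liouville operator}

Let us first specify the operator (\ref{sl}). We define $L$ in $L^2((0,1),(1-s)^\ell ds)$ by closing its quadratic form from the space of polynomials. For $\beta=1$ it is the Jacobi differential operator plus a constant, and its eigenvalues are
\begin{equation}\label{circ}
\mu_j=j(j+\ell+1)+\frac{\ell+D}2+\frac{\ell^2-D^2}4=\frac14(D+D_j)(D_{j+1}-D).
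\end{equation}
In general $\beta^2\leq p\leq1$ on $[0,1]$. By the minimax principle, $L$ has discrete spectrum, which depends continuously on $(\beta,D)\in(0,1]\times\rr$.

The equation $Lf=\mu f$ has the exponents $0,0$ at $s=0$ and $0,-\ell$ at $s=1$. A solution that is not holomorphic at an endpoint makes the integral $\int s(1-s)^{\ell+1}|f'|^2ds$ diverge. Hence the eigenfunctions are exactly the non-zero solutions holomorphic near $[0,1]$, and the eigenvalues are simple.

\begin{lemma}\label{lbor}
Let $\mu\in\rr$. The sequences (\ref{rec2}) grow at most exponentially if and only if $\mu$ is an eigenvalue of $L$.
\end{lemma}

\begin{proof}
Consider the formal series
$$f=\sum_{j\geq0}y_j\frac{s^j}{j!},\qquad h=\sum_{j\geq0}x_{j+1}\frac{s^j}{j!},\qquad w=\frac{s(h-f')}{\beta^2}.$$
The two relations (\ref{rec2}) read
\begin{equation}\label{fh}
ph=sf'+\alpha\beta^2f,\qquad w'+\delta h=\mu f.
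\end{equation}
Since $p-s=\beta^2(1-s)$, the first of them gives
\begin{equation}\label{ww}
w=\frac sp\bigl(\alpha f-(1-s)f'\bigr).
\end{equation}
We substitute this into the second one and use the equalities $(s/p)'=\beta^2/p^2$ and $\alpha+\delta=\ell$. We get
$$-\Bigl(\frac{s(1-s)}pf'\Bigr)'+\frac{\ell s}pf'+\beta^2\Bigl(\frac\alpha{p^2}+\frac{\alpha\delta}p\Bigr)f=\mu f,$$
that is, $Lf=\mu f$. If the sequences grow at most exponentially, then $f$ is entire, so it is an eigenfunction.

Conversely, let $\mu$ be an eigenvalue. A formal power series solution of $Lf=\mu f$ is unique up to a factor. Hence $f$ is the Taylor series of an eigenfunction, and $f$, $w$ are holomorphic near $[0,1]$. By (\ref{fh}) and (\ref{ww}), they satisfy the first order system
$$f'=\frac{\alpha f-pw/s}{1-s},\qquad w'=\mu f-\delta\Bigl(f'+\frac{\beta^2w}s\Bigr).$$
Its finite singular points lie in $\{0,1\}$, and its coefficients are bounded near infinity. Therefore $f$ and $w$ extend to entire functions of exponential type. So does $h=f'+\beta^2w/s$, since $w(0)=0$. Thus $y_j=f^{(j)}(0)$ and $x_{j+1}=h^{(j)}(0)$ grow at most exponentially.
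\end{proof}

\begin{proof}[Proof of Theorem \ref{tcl}]
The criterion for a crossing and the formula for $U$ follow from Proposition \ref{pst} and Lemma \ref{lbor}. It remains to find the sign of $\mu_j$. For $\mu=0$ relations (\ref{rec2}) give
$$x_1=\frac{D+D_0}2,\qquad y_j=\Bigl(1+\frac{\beta^2\delta}j\Bigr)x_j,\quad x_{j+1}=\frac{\beta^2(D_j^2-D^2)}{4j}\,x_j\quad(j\geq1).$$
The factor in the last formula is asymptotic to $j$. So the sequences either terminate or grow factorially. By Lemma \ref{lbor}, zero is an eigenvalue of $L$ exactly on the curves $D=-D_i$, $i\geq0$, and $D=D_i$, $i\geq1$. By (\ref{circ}), this is also true for $\beta=1$.

These curves are disjoint graphs over $\beta\in(0,1]$. In each strip between them the sign of every $\mu_j$ is constant, so it is given by (\ref{circ}). On each curve exactly one eigenvalue vanishes, and it must be the one that changes sign there. Thus $\mu_j>0$ if and only if $-D_j<D<D_{j+1}$.
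\end{proof}

\section{Open problems}

The same thresholds $D_j$ appear in Theorems \ref{tnum} and \ref{tcl}. This suggests that $L$ is the limit of the matrices $NJ_{N,\ell}$ near zero.

\begin{problem}
Is it true that $N\la_j\to\mu_j$ as $N\to\infty$, for fixed $j$, $\ell$, $\beta$, $\Delta$?
\end{problem}

A level can also meet a baseline without a crossing, as in Remark \ref{rzero}. For zero bias and $N\geq1$, Theorem \ref{tgs} confines such points to $g^2<G_N$.

\begin{problem}
Find the number of these points on each baseline.
\end{problem}

\end{document}
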